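\documentclass[letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\usepackage[linewidth=1pt]{mdframed}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Anch}{\textsf{Anchored-Sample}}
\newcommand{\Walk}{\textsf{Walk-Sample}}

\title{Testing $K_5$-Freeness in a Constant Number of Rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study distributed testing of clique-freeness in the CONGEST model. For every connected graph $H$ on at most five vertices other than $K_5$, it is known that $H$-freeness can be tested in a number of rounds that depends only on the distance parameter $\eps$. The case of $K_5$ was left open, with an upper bound of $O(m^{1/6})$ rounds on $m$-edge networks for constant $\eps$ [Even et al., DISC'17].

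We give a one-sided tester for $K_5$-freeness that runs in $O(1)$ rounds. Its round complexity does not even depend on $\eps$, as long as $\eps\ge n^{-c}$ for an absolute constant $c>0$, where $n$ is the number of vertices. The tester carries the non-uniform sampling that Censor-Hillel, Even and Vassilevska Williams used for counting cycles over to a setting where the cost of a sample is the congestion it causes.

We also improve the exponent of $m$ for every larger clique. For $K_6$ it drops from $1/4$ to $1/25+o(1)$.
\end{abstract}

\tableofcontents

\section{Introduction}

Deciding whether a network contains a given small subgraph is a basic task in distributed computing. The task is local, so all of its difficulty comes from bandwidth. In the CONGEST model, where an edge carries $O(\log n)$ bits per round, this difficulty is real: detecting a clique $K_s$ takes $\Omega(\sqrt n/\log n)$ rounds for every fixed $s\ge4$ \cite{CK18}.

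Property testing relaxes the task. A tester has to distinguish $H$-free networks from networks that are \emph{$\eps$-far} from being $H$-free, meaning that at least an $\eps$ fraction of the edges must be deleted to destroy all copies of $H$. Censor-Hillel, Fischer, Schwartzman and Vasudev \cite{CFSV16} showed that triangle-freeness can be tested in $O(1/\eps^2)$ rounds, whatever the size of the network. Fraigniaud, Rapaport, Salo and Todinca \cite{FRST16} extended this to all connected patterns on four vertices. They also proved that their two generic testers, based on depth-first and breadth-first exploration, cannot handle cycles or cliques on five or more vertices in a constant number of rounds.

Cycles were then resolved by Fraigniaud and Olivetti \cite{FO17}. More generally, Even et al.\ \cite{EFF17} gave an $O(1/\eps)$-round tester for every connected pattern that has an edge whose endpoints meet all of its cycles. Among connected graphs on at most five vertices, this misses only $K_5$. For cliques with $s\ge5$, the same paper gives a tester with $O(\eps^{-1/2-1/(s-2)}m^{1/2-1/(s-2)})$ rounds, and we know of no better bound. See \cite{Cen21} for a survey. The smallest unresolved case is therefore the following.

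\begin{center}
\emph{Can $K_5$-freeness be tested in a number of rounds that is independent of the size of the network?}
\end{center}

A network that is far from $K_s$-free contains many copies of $K_s$. In the centralized setting, Censor-Hillel, Even and Vassilevska Williams \cite{CEV24} showed how to profit from an abundance of cycles, by sampling the different vertices of the pattern at different rates. This suggests a second question.

\begin{center}
\emph{Does non-uniform sampling give faster distributed testers for cliques of every size?}
\end{center}

\subsection{Our Contribution}

We answer both questions in the affirmative. Our main result is the following.

\begin{theorem}[Testing $K_5$-Freeness]\label{thm:main}
There are a constant $c>0$ and a randomized $O(1)$-round CONGEST algorithm with the following guarantees on a connected $n$-vertex network $G$.
\begin{enumerate}
\item If $G$ is $K_5$-free, then all vertices accept.
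\item If $G$ is $\eps$-far from $K_5$-free for some $\eps\ge n^{-c}$, then some vertex rejects with probability at least $2/3$.
\end{enumerate}
For arbitrary $\eps>0$, the same guarantees can be obtained in $\poly(1/\eps)$ rounds.
\end{theorem}

Together with \cite{EFF17}, this completes the picture for five vertices.

\begin{corollary}
For every connected graph $H$ on at most five vertices, $H$-freeness can be tested in $\poly(1/\eps)$ rounds.
\end{corollary}

For larger cliques we reduce the exponent.

\begin{theorem}[Testing $K_s$-Freeness]\label{thm:large}
For every fixed $s\ge6$, $K_s$-freeness can be tested with one-sided error in $\poly(1/\eps)\cdot m^{\gamma_s+o(1)}$ rounds, where
\[
\gamma_s=\frac{s^2-7s+8}{2(s-1)^2}<\frac12-\frac1{s-2}\;.
\]
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{lllll}
\toprule
\textbf{Tester} & $K_5$ & $K_6$ & $K_7$ & $K_s$\\
\midrule
\cite{EFF17} & $m^{1/6}$ & $m^{1/4}$ & $m^{3/10}$ & $m^{1/2-1/(s-2)}$\\
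New & $O(1)$ & $m^{1/25+o(1)}$ & $m^{1/9+o(1)}$ & $m^{1/2-(5s-7)/(2(s-1)^2)+o(1)}$\\
\bottomrule
\end{tabular}
\caption{Round complexity for constant $\eps$.}
\end{table}

The constants in Theorem~\ref{thm:main} are very large, as is the degree of the polynomial in $1/\eps$, and we have not tried to optimize them. We leave open whether $K_6$-freeness can be tested in a constant number of rounds.

\subsection{Technical Overview}

We start from the sampling idea of \cite{CEV24}. Give each vertex of the pattern its own sampling rate. A copy survives with probability equal to the product of the rates, so with $t$ copies this product may be as small as about $1/t$. Under that constraint, the rates can be shaped to make the sample cheap to search. No single shape suits every graph, so one tries several, and treats heavy parts of the graph separately. The idea was extended to hypergraphs in \cite{CEV25}, and unequal vertex rates are also used for counting four-cycles in streams \cite{LNP26}.

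In \cite{CEV24}, a sample is cheap when it leads to a thin matrix product. For us, it is cheap when it can be moved to a single vertex with $O(1)$ messages per edge. We take the principle from \cite{CEV24} but none of its lemmas, since the work here lies in moving the samples. We have about $m$ edge-disjoint copies of $K_5$, and we use three shapes. Let $\Delta=m^{3/8}$ and $\Gamma=m^{3/10}$.

\paragraph{I. Copies with a Thin Edge.}
Suppose a copy has a vertex $v$ of degree at most $\Delta$, and another vertex $u$ that shares at most $\Gamma$ neighbors with $v$. In the spirit of the local testers of \cite{FRST16,EFF17}, $v$ guesses $u$, learns their common neighborhood, and guesses two of its members. The fifth vertex then identifies itself. The rates are $(1,1/\Delta,1/\Gamma,1/\Gamma,1)$, and their product is polynomially larger than $1/m$.

\paragraph{II. Copies with Thick Edges.}
If $v$ shares more than $\Gamma$ neighbors with each other vertex of the copy, such guesses fail too often. However, each common neighbor is a two-edge path to $v$, so the same fact gives $v$ extra bandwidth. It can sample almost $\sqrt\Gamma$ neighbors and learn \emph{all} edges among them through these paths. The rates are $(1,p,p,p,p)$, with $p$ slightly above $m^{-1/4}$. To keep different vertices $v$ from overloading the same edge, we first find and discard the few heavy edges.

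\paragraph{III. Copies with Only High Degrees.}
There are only $\nu=O(m^{5/8})$ vertices of degree above $\Delta$. If they could all talk to each other, each could collect the subgraph induced by a random vertex sample, as in \cite{DLP12}. With rate $p\approx\nu^{-1/2}$ this would uncover about $\nu\cdot m\cdot p^5\approx m^{1/16}$ copies. The usual substitute for all-to-all communication is expander routing \cite{GKS17,CS20}, but its overhead grows with $n$.

We avoid routing altogether. A collector describes its sample by a short hash seed and sends the seed along random walks of constant length. Each walk is steered into the sample at its end and brings back one sampled edge. Starting the walks in proportion to degrees keeps the congestion low, as in \cite{GKS17}. The difficulty is that such walks need not mix, while all ten edges of a copy must reach the \emph{same} collector. We use the entropy increment argument from the theory of random walks \cite{KV83,BDKY15}. The entropy of a walk is at most $\log n$, so step $L+1$ adds at most $(\log n)/L$ to it. As a result, walks from adjacent vertices typically reach a given collector with probabilities that agree up to a factor $n^{O(1/L)}$. For a large constant $L$, the surplus $m^{1/16}$ absorbs this loss. The right rate depends on how far the walks spread, and as in \cite{CEV24} we look for it among the powers of two.

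\paragraph{Roadmap:}
Section~\ref{sec:template} derives Theorem~\ref{thm:main} from two black boxes. Section~\ref{sec:anchor} implements the first, using shapes I and II, and Section~\ref{sec:walk} implements the second, using shape III. Section~\ref{sec:large} proves Theorem~\ref{thm:large}.

\subsection{Preliminaries}

The network $G$ is a connected simple graph with $n$ vertices and $m$ edges. We write $N(v)$ for the set of neighbors of $v$ and $d(v)$ for its degree. Vertices have distinct identifiers in $[\bar n]$, where $n\le\bar n\le n^a$ for a constant $a$. They know $\bar n$ and $a$, but need not know $n$ or $m$. In each round a vertex may send one \emph{word} of $O(\log n)$ bits to each neighbor. Randomness is private and local computation is free. Logarithms have base $2$, and \emph{a.a.s.}\ means with probability $1-o(1)$ as $n\to\infty$.

In all our algorithms, a vertex rejects exactly when the edges it has learned contain the forbidden clique. It only ever learns true edges, so the error is one-sided.

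A \emph{packing} is a set of edge-disjoint copies of the clique. Two copies in a packing share at most one vertex. Deleting the edges of a maximal packing destroys all copies, so a graph that is $\eps$-far from $K_s$-free has a packing of size at least $\eps m/\binom s2$.

\begin{theorem}[Chernoff Bound]\label{thm:chernoff}
Let $X$ be a sum of independent random variables with values in $[0,b]$. If $\E X\le\mu$, then $\Pr[X\ge2\mu]\le e^{-\mu/(3b)}$. If $\E X\ge\mu$, then $\Pr[X\le\mu/2]\le e^{-\mu/(8b)}$.
\end{theorem}

\begin{theorem}[Limited Independence \cite{BR94}]\label{thm:br}
Let $r\ge4$ be even, and let $X$ be a sum of $r$-wise independent random variables with values in $[0,1]$. Then for every $A>0$,
\[
\Pr\bigl[|X-\E X|\ge A\bigr]\le 8\left(\frac{r\,\E X+r^2}{A^2}\right)^{r/2}.
\]
\end{theorem}

We also use Chebyshev's inequality in the form $\Pr[X=0]\le\Var[X]/(\E X)^2$.

An $r$-wise independent vertex sample of rate $2^{-i}$, where $i=O(\log n)$, has a \emph{seed} of $O(r)$ words. The seed is a random polynomial of degree less than $r$ over a large enough field of size $2^{O(\log n)}$. A vertex is sampled if the value of the polynomial at its identifier starts with $i$ zeros.

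\section{The Testing Template}\label{sec:template}

\paragraph{Organization.}
We define the parameters, state the two black boxes, and combine them into the tester. Until Section~\ref{sec:large}, a \emph{copy} is a copy of $K_5$. Since the vertices do not know $m$, all parameters come from a guess for it.

\begin{definition}[Valid Guess]
Let $\eta=10^{-6}$. A \emph{guess} is a power $M$ of $2^{600}$ with $M\le n^{O(1)}$. It defines
\[
t=\lceil M^{1-\eta}\rceil,\qquad \Delta=M^{3/8},\qquad \lambda=M^{1/200}.
\]
A vertex is \emph{low} if its degree is at most $\Delta$, and \emph{high} otherwise. The guess is \emph{valid} if $n\le M$, $m\le M$, and $G$ has a packing of size $t$.
\end{definition}

The base $2^{600}$ serves only to avoid rounding. Throughout the analysis, $n$ is larger than a suitable constant $n_0$, and so is every valid guess.

\begin{mdframed}[frametitle={$\Anch(M)$},frametitlealignment=\centering]
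\textbf{Input:} A guess $M$, known to all vertices.\\
\textbf{Guarantee:} If $M$ is valid and $G$ has a packing of at least $t/2$ copies that each contain a low vertex, then a.a.s.\ some vertex rejects.
\end{mdframed}

\begin{mdframed}[frametitle={$\Walk(M)$},frametitlealignment=\centering]
\textbf{Input:} A guess $M$, known to all vertices.\\
\textbf{Guarantee:} If $M$ is valid and $G$ has a packing of at least $t/2$ copies that contain only high vertices, then a.a.s.\ some vertex rejects.
\end{mdframed}

\begin{lemma}\label{lem:boxes}
Both black boxes can be implemented in $O(1)$ rounds. The bound on the rounds holds for every guess, valid or not.
\end{lemma}

\paragraph{The Tester.}
Let $M_0$ be the largest power of $2^{600}$ that is at most $\bar n^{\eta/(4a)}$.
\begin{enumerate}
\item Every vertex sends the identifiers of its first $n_0$ neighbors, or of all of them if it has fewer, to all of its neighbors.
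\item If $M_0>1$, then for $j=1,\dots,\lceil16a/\eta\rceil$ run $\Anch(M_0^j)$ and $\Walk(M_0^j)$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main} using Lemma~\ref{lem:boxes}]
The tester takes $O(1)$ rounds and never rejects a $K_5$-free network. Let $c=\eta/2$, and let $G$ be $\eps$-far from $K_5$-free with $\eps\ge n^{-c}$. If $n\le n_0$, then Step~1 finds a copy.

Otherwise $\bar n^{\eta/(8a)}\le M_0\le n^{\eta/4}$, so the last guess is at least $\bar n^2>m$. Let $M$ be the first guess that exceeds $m$. Then $M\le mn^{\eta/4}$, and $M\ge n$ because $G$ is connected. There is a packing of size at least
\[
\eps m/10\ge Mn^{-3\eta/4}/10\ge M^{1-3\eta/4}/10\ge t,
\]
so $M$ is valid. Either half of the copies in this packing contain a low vertex, or half of them do not. Hence one of the two black boxes rejects a.a.s.

For arbitrary $\eps$, replace $n_0$ in Step~1 by $\max\{n_0,\lceil\eps^{-1/c}\rceil\}$. Then either Step~1 finds a copy, or $n>n_0$ and $\eps\ge n^{-c}$.
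\end{proof}

Both implementations proceed in $O(1)$ \emph{steps}, in which messages of $O(1)$ words are sent. An edge carries at most $400$ messages per direction in a step, and further messages are dropped. This enforces the bound on the rounds. We analyze the execution in which nothing is dropped, and the next claim shows when it agrees with the real one.

\begin{claim}[No Overflow]\label{clm:cap}
Let $M$ be valid. Suppose that in some step, the number of messages on each directed edge is a sum of independent indicators with expectation at most $4/\lambda$. Then a.a.s.\ no directed edge has more than $400$ messages in this step.
\end{claim}

\begin{proof}
By a union bound over sets of $400$ indicators, a fixed directed edge overflows with probability at most $(4/\lambda)^{400}=O(M^{-2})$. There are at most $2M$ directed edges.
\end{proof}

\section{Implementing the \Anch{} Black Box}\label{sec:anchor}

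In this section we prove the first half of Lemma~\ref{lem:boxes}.

\begin{theorem}\label{thm:anchor}
$\Anch(M)$ can be implemented in $O(1)$ rounds.
\end{theorem}

Assume that $M$ is valid. For an edge $xy$, let $\tau(xy)$ be the number of low vertices that are adjacent to both $x$ and $y$. We first discard the edges on which $\tau$ is large.

\begin{lemma}[Finding the Heavy Edges]\label{lem:heavy}
In $O(1)$ rounds the vertices can mark a set of edges such that a.a.s.\ at most $M/\lambda$ edges are marked, and every unmarked edge $e$ has $\tau(e)\le4\lambda\Delta$.
\end{lemma}

Fix an outcome with these two properties, and let $G_1$ be the graph of unmarked edges. Whether a vertex is low is still determined by its degree in $G$.

\begin{definition}[Thin and Thick Copies]
Let $\Gamma=M^{3/10}$. In every copy in $G_1$ that contains a low vertex, fix one such vertex and call it the \emph{anchor}. The copy is \emph{thin} if one of its other four vertices has at most $\Gamma$ common neighbors with the anchor in $G_1$, and \emph{thick} otherwise.
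\end{definition}

\begin{lemma}\label{lem:thin}
There is an $O(1)$-round algorithm in which a.a.s.\ some vertex rejects if $G_1$ has a packing of at least $t/8$ thin copies.
\end{lemma}

\begin{lemma}\label{lem:thick}
There is an $O(1)$-round algorithm in which a.a.s.\ some vertex rejects if $G_1$ has a packing of at least $t/8$ thick copies.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:anchor} using Lemmas~\ref{lem:heavy}, \ref{lem:thin} and \ref{lem:thick}]
Run the three algorithms in order, with fresh randomness. A marked edge lies in at most one copy of the given packing, so at least $t/2-M/\lambda\ge t/4$ of its copies lie in $G_1$. At least $t/8$ of these are thin, or at least $t/8$ are thick.
\end{proof}

It remains to prove the three lemmas.

\begin{proof}[Proof of Lemma~\ref{lem:heavy}]
Every low vertex $v$ does the following independently for each neighbor $x$. It picks $i\in[\Delta]$ uniformly, and sends $x$ the identifier of the $i$-th neighbor of $v$, if there is one. A vertex $x$ marks the edge $xy$, and informs $y$, if it has received the identifier of $y$ at least $2\lambda$ times.

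The number of times that $x$ receives $y$ is binomial with parameters $\tau(xy)$ and $1/\Delta$. By Theorem~\ref{thm:chernoff} and a union bound, a.a.s.\ every edge with $\tau>4\lambda\Delta$ is marked and no edge with $\tau\le\lambda\Delta$ is marked. Finally,
\[
\sum_e\tau(e)\le\sum_{v\text{ low}}d(v)^2/2\le\Delta M,
\]
so at most $M/\lambda$ edges have $\tau>\lambda\Delta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:thin}]
All adjacencies in this proof are in $G_1$. Every low vertex $v$ that has a neighbor picks a uniformly random neighbor $u$ and announces it. Each neighbor of $v$ replies whether it is adjacent to $u$, so $v$ learns the set $C$ of common neighbors of $v$ and $u$. If $C\ne\emptyset$, then $v$ picks $y,z\in C$ uniformly and independently and announces them. Each member of $C$ replies whether it is adjacent to $y$ and whether it is adjacent to $z$. Every edge carries $O(1)$ words.

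Consider a thin copy $\{v,u_1,u_2,u_3,u_4\}$ of the packing, where $v$ is the anchor and $u_1$ has at most $\Gamma$ common neighbors with $v$. If $v$ picks $(u,y,z)=(u_1,u_2,u_3)$, then it learns all ten edges. This has probability at least $1/(\Delta\Gamma^2)=M^{-0.975}$. For copies with the same anchor these events are disjoint, because the copies have different vertices $u_1$. Different anchors choose independently. So no vertex rejects with probability at most $\exp(-tM^{-0.975}/8)=o(1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:thick}]
Again all adjacencies are in $G_1$. Let $p=M^{-0.24}$ and $q=2p\Delta=2M^{0.135}$. Every low vertex $v$ starts the following procedure.
\begin{enumerate}
\item It puts each neighbor into a list $Q_v$ independently with probability $p$. If $|Q_v|>q$ it stops. Otherwise it pads the list with blanks to length $q$.
\item Independently for each neighbor $x$, with probability $\lambda^{-2}$, it picks two independent uniform entries $y,z$ of the list. If neither is blank, it sends the query $(y,z)$ to $x$.
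\item If $x$ is adjacent to $y$, it forwards the query to $y$. Then $y$ answers whether it is adjacent to $z$, and the answer returns to $v$ through $x$.
\end{enumerate}

\emph{Congestion.} Only the forwarding from $x$ to $y$, and its reversal, can put several messages on a directed edge. At most $\tau(xy)\le4\lambda\Delta$ vertices $v$ can cause a message from $x$ to $y$. They do so independently, each with probability at most $p\cdot\lambda^{-2}\cdot q^{-1}=1/(2\Delta\lambda^2)$. The expected number of messages is at most $2/\lambda$, so Claim~\ref{clm:cap} applies.

\emph{Success.} By Theorem~\ref{thm:chernoff}, a.a.s.\ no vertex stops in the first step. Call a copy of the packing \emph{caught} if its four other vertices all lie in the list of its anchor. This has probability $p^4=M^{-0.96}$. Edge-disjoint copies depend on different coins, so no copy is caught with probability at most $\exp(-tM^{-0.96}/8)=o(1)$.

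Fix lists for which no vertex stops and some copy, with anchor $v$, is caught. Let $y$ and $z$ be two of its other vertices. The copy is thick, so $v$ and $y$ have more than $\Gamma$ common neighbors. Each of them receives the query $(y,z)$ independently with probability $1/(\lambda q)^2$. Hence $v$ fails to learn the edge $yz$ with probability at most
\[
\exp\bigl(-\Gamma/(\lambda q)^2\bigr)=\exp(-M^{0.02}/4).
\]
A union bound over the six pairs shows that $v$ rejects a.a.s.
\end{proof}

\section{Implementing the \Walk{} Black Box}\label{sec:walk}

In this section we prove the second half of Lemma~\ref{lem:boxes}.

\begin{theorem}\label{thm:walk}
$\Walk(M)$ can be implemented in $O(1)$ rounds.
\end{theorem}

Let $L=4000$. Every high vertex $w$ acts as a \emph{collector}, independently of the others.

\begin{mdframed}[frametitle={The algorithm of a collector $w$},frametitlealignment=\centering]
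\begin{enumerate}
\item Pick a rate $p_w$ uniformly among the powers of two in $[M^{-1/3},1]$. Pick the seed of a $100$-wise independent vertex sample $S_w$ of rate $p_w$.
\item Create $d(w)$ tokens, and launch each with probability $1/\lambda$. A token carries the identifier of $w$, a serial number, the rate and the seed.
\item Each launched token makes $L$ steps, each to a uniformly random neighbor. It dies whenever it reaches a low vertex.
\item From its current vertex $x$, the token moves to a uniformly random $y\in N(x)\cap S_w$. There it picks a uniformly random $z\in N(y)\cap S_w$. It dies if $y$ is low or if one of these sets is empty.
\item The token retraces its path and reports the edge $yz$ to $w$.
\end{enumerate}
\end{mdframed}

A token has $O(1)$ words and travels for at most $2(L+1)$ steps, so the algorithm takes $O(1)$ rounds. Given the rates and the samples, the tokens behave independently.

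Assume that $M$ is valid, and fix a packing $\KK$ of at least $t/2$ copies that contain only high vertices. The number $\nu$ of high vertices satisfies
\[
\nu\le2M/\Delta=2M^{5/8}.
\]
Let $W$ be the matrix indexed by the high vertices, with $W(x,y)=1/d(x)$ if $xy$ is an edge and $W(x,y)=0$ otherwise. It describes a walk that dies at low vertices. For all $j\ge0$ we have
\begin{equation}\label{eq:rev}
d(w)\,W^j(w,x)=d(x)\,W^j(x,w),\qquad \sum_wW^j(x,w)\le1,\qquad W^{j+1}(x,w)\le1/\Delta .
\end{equation}
The identity follows by reversing each walk. The last inequality holds because every entry of $W$ is at most $1/\Delta$.

\begin{definition}[Good Pair]
Let $K\in\KK$, let $w$ be a high vertex, and let $\pi>0$. The pair $(K,w)$ is \emph{$\pi$-good} if $W^{L+1}(y,w)\ge\pi/\lambda^2$ for at least four vertices $y$ of $K$.
\end{definition}

The main lemma says that there is a scale $\pi$ at which a copy has, on average, about $1/\pi$ good collectors.

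\begin{lemma}[Many Good Pairs]\label{lem:good}
There is a number $\pi$ with $M^{-5/8}/16\le\pi\le M^{-1/4}$ for which at least $t/(16\pi\log M)$ pairs are $\pi$-good.
\end{lemma}

Fix this $\pi$. We choose the rate so that the product of the five rates is slightly above the inverse of the number of good pairs. Namely, let $p$ be the power of two with
\begin{equation}\label{eq:p}
(\pi\lambda/M)^{1/5}\le p<2(\pi\lambda/M)^{1/5}.
\end{equation}
The bounds on $\pi$ give $p\ge M^{-13/40}\ge M^{-1/3}$ and $p^5=o(1/M)$. In particular, every collector picks the rate $p$ with probability at least $1/\log M$.

\begin{lemma}[The Samples]\label{lem:samples}
A.a.s.\ the rates and the samples have the following properties.
\begin{enumerate}
\item[(a)] Some $\pi$-good pair $(K,w)$ has $p_w=p$ and $V(K)\subseteq S_w$.
\item[(b)] For all high $w$ and $x$, we have $p_wd(x)/2\le|N(x)\cap S_w|\le2p_wd(x)$.
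\item[(c)] For all high $x$ and all $y\in N(x)$, we have $\sum_{w:\,y\in S_w}W^L(x,w)/p_w\le2$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:walk} using Lemmas~\ref{lem:good} and \ref{lem:samples}]
Fix rates and samples that satisfy (a), (b) and (c).

\emph{Congestion.} Let $x$ be high and $0\le j\le L$. By \eqref{eq:rev}, the expected number of launched tokens of $w$ that are at $x$ after $j$ steps is
\[
d(w)W^j(w,x)/\lambda=d(x)W^j(x,w)/\lambda.
\]
Summed over $w$, this is at most $d(x)/\lambda$. So in each of the first $L$ steps, the expected number of tokens on a directed edge is at most $1/\lambda$. In step $L+1$, by (b) and (c), the expected number of tokens that move from $x$ to $y$ is at most
\[
\sum_{w:\,y\in S_w}\frac{d(x)W^L(x,w)}{\lambda}\cdot\frac2{p_wd(x)}\le\frac4\lambda .
\]
Thus Claim~\ref{clm:cap} applies to every forward step. A return step uses a directed edge at most as often as the matching forward step used its reverse.

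\emph{Success.} Let $(K,w)$ be the pair from (a). Every edge of $K$ can be written as $yz$ with $W^{L+1}(y,w)\ge\pi/\lambda^2$. Both $y$ and $z$ lie in $S_w$. By (b), a fixed token of $w$ is launched and reports $yz$ with probability at least
\[
\frac1\lambda\sum_{\text{high }x\in N(y)}W^L(w,x)\cdot\frac1{2p\,d(x)}\cdot\frac1{2p\,d(y)}
=\frac{W^{L+1}(w,y)}{4\lambda p^2\,d(y)}.
\]
There are $d(w)$ tokens. By \eqref{eq:rev}, \eqref{eq:p} and $\pi\ge M^{-5/8}/16$, the expected number of them that report $yz$ is at least
\[
\frac{W^{L+1}(y,w)}{4\lambda p^2}\ge\frac{\pi}{4\lambda^3p^2}\ge\frac{\pi^{3/5}M^{2/5}}{16\,\lambda^{17/5}}\ge\frac{M^{1/40}}{100\,\lambda^{17/5}}=\frac{M^{0.008}}{100}.
\]
The tokens are independent, so $w$ misses $yz$ with probability at most $\exp(-M^{0.008}/100)$. A union bound over the ten edges shows that $w$ rejects a.a.s.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:samples} using Lemma~\ref{lem:good}}

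\begin{proof}
For (a), let $X_w$ count the $\pi$-good pairs $(K,w)$ with $p_w=p$ and $V(K)\subseteq S_w$, and let $X=\sum_wX_w$. By Lemma~\ref{lem:good} and \eqref{eq:p},
\[
\E X\ge\frac{t}{16\pi\log M}\cdot\frac1{\log M}\cdot\frac{\pi\lambda}{M}\ge\frac{\lambda M^{-\eta}}{16\log^2M}\longrightarrow\infty .
\]
A copy in $\KK$ meets at most $5\nu$ other copies of $\KK$, each in one vertex, and is disjoint from at most $M$ copies. Given $p_w$, the sample $S_w$ is $10$-wise independent. Since $p^5=o(1/M)$ and $\nu\le2M^{5/8}$, we get
\[
\E[X_w^2]\le\E[X_w]\cdot(1+5\nu p^4+Mp^5)\le2\,\E[X_w].
\]
The variables $X_w$ are independent. Hence $\Var[X]\le2\,\E X$ and $\Pr[X=0]\le2/\E X=o(1)$.

For (b), fix $w$, $x$ and $p_w$. The size of $N(x)\cap S_w$ has expectation $p_wd(x)\ge M^{-1/3}\Delta=M^{1/24}$. By Theorem~\ref{thm:br} with $r=100$, it deviates by half of its expectation with probability $O(M^{-50/24})$. There are at most $M^2$ pairs $(w,x)$, so a union bound suffices.

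For (c), fix $x$ and $y$. The terms $\mathbf 1[y\in S_w]\cdot W^L(x,w)/p_w$ are independent for different $w$. By \eqref{eq:rev}, each is at most $M^{1/3}/\Delta=M^{-1/24}$, and their sum has expectation $\sum_wW^L(x,w)\le1$. By Theorem~\ref{thm:chernoff}, the sum exceeds $2$ with probability at most $\exp(-M^{1/24}/3)$. A union bound over $x$ and $y$ completes the proof.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:good}}

We compare the walk of a token with a walk that uses only edges of the packing. The second walk exists only in the analysis.

Let $\beta=M^{-\eta}/8$. Starting from $\KK$, as long as some vertex $v$ lies in at least one but fewer than $\beta d(v)$ of the remaining copies, remove these copies. Each vertex is handled at most once, so at most $2\beta m\le t/4$ copies are removed. Let $\KK'$ be the remaining packing, so that $|\KK'|\ge t/4$, and let $F$ be the union of its copies. The graph $F$ has at most $\nu$ vertices, and each vertex $v$ of $F$ has degree at least $\beta d(v)\ge\beta\Delta$ in $F$.

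Let $P$ be the transition matrix of the simple random walk on $F$. Then $W(x,y)\ge\beta P(x,y)$ and $P(x,y)\le1/(\beta\Delta)$ for all vertices $x,y$ of $F$. Since $(L+1)\eta<1/200$, we have $\beta^{L+1}\ge1/\lambda$. Therefore, for all vertices $x,w$ of $F$,
\begin{equation}\label{eq:compare}
W^{L+1}(x,w)\ge P^{L+1}(x,w)/\lambda,\qquad P^L(x,w)\le1/(\beta\Delta)\le M^{-1/4}.
\end{equation}

Let $X_0,X_1,\dots$ be the stationary walk on $F$, in which $(X_0,X_1)$ is a uniformly random directed edge. The next claim holds whether or not this walk mixes, and $F$ need not be connected.

\begin{claim}\label{clm:entropy}
$\Pr\bigl[P^{L+1}(X_0,X_{L+1})<P^L(X_1,X_{L+1})/\lambda\bigr]\le1/16$.
\end{claim}

\begin{proof}[Proof of Lemma~\ref{lem:good} using Claim~\ref{clm:entropy}]
Pick a uniform copy $K\in\KK'$, a uniform vertex $v$ of $K$, and a vertex $w$ with probability $P^L(v,w)$. Call the triple $(K,v,w)$ \emph{typical} if
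\begin{enumerate}
\item[(i)] $P^{L+1}(y,w)\ge P^L(v,w)/\lambda$ for all four vertices $y\ne v$ of $K$, and
\item[(ii)] $P^L(v,w)\ge1/(4\nu)$.
\end{enumerate}
Let $y$ be a uniform vertex of $K$ other than $v$. The copies in $\KK'$ partition the edges of $F$, so $(y,v)$ is a uniform directed edge of $F$, and $(y,v,w)$ is distributed as $(X_0,X_1,X_{L+1})$. By Claim~\ref{clm:entropy}, condition (i) fails with probability at most $4/16$. Condition (ii) fails with probability at most $1/4$, since there are at most $\nu$ choices for $w$. So the triple is typical with probability at least $1/2$.

The \emph{level} of a typical triple is the power of two $\pi$ with $\pi\le P^L(v,w)<2\pi$. By (ii) and \eqref{eq:compare}, every level lies between $1/(8\nu)\ge M^{-5/8}/16$ and $M^{-1/4}$. There are at most $\log M$ such values. Hence, for some $\pi$, the typical triples of level $\pi$ have total probability at least $1/(2\log M)$.

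Each of these triples has probability less than $2\pi/(5|\KK'|)$, and a pair $(K,w)$ occurs in at most five triples. So they contain at least
\[
\frac{|\KK'|}{4\pi\log M}\ge\frac t{16\pi\log M}
\]
distinct pairs $(K,w)$. By (i) and \eqref{eq:compare}, each such pair is $\pi$-good.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:entropy}]
Let $H_j=H(X_j\mid X_0)$, where $H$ denotes Shannon entropy. By the Markov property and stationarity, $H(X_{j+1}\mid X_0,X_1)=H_j$. Thus
\[
H_{j+1}-H_j=I(X_1;X_{j+1}\mid X_0).
\]
Given $X_0$, the variables $X_1,X_{j+1},X_{j+2}$ form a Markov chain. By the data processing inequality, the increments $H_{j+1}-H_j$ are non-increasing in $j$. The first $L+1$ of them add up to $H_{L+1}\le\log\nu\le\log M$, so $H_{L+1}-H_L\le(\log M)/L$. Now define
\[
Y=\log\frac{P^L(X_1,X_{L+1})}{P^{L+1}(X_0,X_{L+1})}\;.
\]
Then $\E Y=H_{L+1}-H_L$. Also $\E[2^{-Y}\mid X_0,X_1]\le\sum_wP^{L+1}(X_0,w)=1$. Since $\max\{-Y,0\}\le2^{-Y}$, it follows that $\E[\max\{Y,0\}]\le(\log M)/L+1$. By Markov's inequality,
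\[
\Pr[Y>\log\lambda]\le\frac{(\log M)/L+1}{(\log M)/200}=\frac1{20}+o(1)\le\frac1{16}.\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:walk}, and with it the proofs of Lemma~\ref{lem:boxes} and Theorem~\ref{thm:main}.

\section{Generalizing to Larger Cliques}\label{sec:large}

For $s\ge6$ we allow polynomially many rounds, so we can afford general routing to move the samples. We use the following results of Chang and Saranurak.

\begin{theorem}[Expander Decomposition and Routing \cite{CS20}]\label{thm:cs}
For every $\eps\in(0,1)$ there is a number $T=\poly(1/\eps)\cdot n^{o(1)}$ with the following properties.
\begin{enumerate}
\item In $T$ rounds, the vertices can be partitioned into clusters so that at most $\eps m/2$ edges join different clusters, and each cluster induces a graph of conductance at least $1/T$, hence of diameter $O(T\log n)$.
\item In a graph of conductance at least $1/T$, suppose that every vertex $v$ is the source and the destination of at most $R\,d(v)$ one-word messages, addressed by identifiers, where $R\ge1$. Then all messages can be delivered in $R\cdot\poly(T)\cdot n^{o(1)}$ rounds.
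\end{enumerate}
\end{theorem}

We bound loads with the following consequence of Theorem~\ref{thm:br}, obtained by dividing the variables by $\mu$ and taking $A=2r$.

\begin{claim}\label{clm:load}
For a suitable $r=\Theta(\log n)$, a sum of $r$-wise independent random variables with values in $[0,\mu]$ and total expectation at most $\mu$ is $O(\mu\log n)$ with probability at least $1-n^{-10}$.
\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Compute the decomposition, and let all clusters work in parallel on their induced subgraphs. If $G$ is $\eps$-far from $K_s$-free, these subgraphs together contain a packing of size at least $\eps m/s^2$. So some cluster with $M\ge1$ edges has a packing of size $t\ge\eps M/s^2$. We analyze this cluster, and degrees now refer to its induced subgraph. The cluster computes $M$ over a BFS tree and sets
\[
\kappa=\frac{s^2\log n}{\eps},\qquad R=\kappa M^{\gamma_s},\qquad \Delta=M^{\gamma_s+2/(s-1)}\le\sqrt M .
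\]
Note that $t\kappa/M\ge\log n$. If $M\le\kappa^4$, the vertices simply exchange their adjacency lists. So assume $M>\kappa^4$. As before, a vertex is low if its degree is at most $\Delta$, and high otherwise.

We run two procedures. In each, a.a.s.\ every vertex $v$ sends and receives $O(R\,d(v)\log^2n)$ messages. Routing is cut off after the time that Theorem~\ref{thm:cs} allows for this load. Since $M\le m$ and $n\le m+1$, this gives the stated number of rounds.

\paragraph{Anchored Samples.}
Every low vertex $v$ puts each neighbor of degree at least $d(v)$ into a set $Q_v$, independently with probability $p_v=\min\{1,\sqrt{R/d(v)}\}$. For all $y,z\in Q_v$, it asks $y$ whether $yz$ is an edge.

By Claim~\ref{clm:load}, $|Q_v|=O(p_vd(v)\log n)$ for all $v$. So $v$ asks $O(R\,d(v)\log^2n)$ queries. A vertex $y$ receives at most $O(\log n)\cdot\sum_{v:\,y\in Q_v}p_vd(v)$ queries. This sum has independent terms of size at most $d(y)$, and its expectation is at most $R\,d(y)$ because $p_v^2d(v)\le R$. Claim~\ref{clm:load} gives the required load.

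Suppose that at least $t/2$ copies of the packing contain a low vertex. Such a copy is found if a fixed vertex of minimum degree in it samples the other $s-1$. This has probability at least $\min\{1,R/\Delta\}^{(s-1)/2}\ge\kappa/M$, independently for different copies. So all of them are missed with probability at most $\exp(-t\kappa/(2M))=o(1)$.

\paragraph{Uniform Samples.}
Using prefix sums on the BFS tree, relabel the vertices by $1,2,\dots$ in the order of $\lfloor\log d(v)\rfloor$, and broadcast the number of vertices in each of these $O(\log n)$ classes. Do this separately for the high and the low vertices, with the high ones first, and use the labels as identifiers for routing. A high vertex $w$ hosts $\lceil2^{\lfloor\log d(w)\rfloor}/\Delta\rceil$ collectors, a number between $d(w)/(2\Delta)$ and $2d(w)/\Delta$. There are $J\le4M/\Delta$ collectors, and every vertex can compute the label of the host of each one.

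Let $p$ be $(\kappa^2\Delta/M^2)^{1/s}$ rounded up to a power of two. The definition of $\gamma_s$ gives $M^{1-4/s}\Delta^{2/s}=\Delta M^{\gamma_s}$, and therefore
\begin{equation}\label{eq:large}
M^{-2/s}\le p\le1,\qquad p\Delta\ge1,\qquad \Delta\le p^2M\le4R\Delta .
\end{equation}
The root broadcasts a seed that defines, for every collector $j$, a sample $S_j$ of the high vertices with rate $p$. The events $u\in S_j$ are $\Theta(\log n)$-wise independent over all pairs $(j,u)$. Every $u\in S_j$ sends to collector $j$ its edges into $S_j$.

We bound the loads by Claim~\ref{clm:load} and \eqref{eq:large}. Let $d'(u)\le2M/\Delta$ be the number of high neighbors of a high vertex $u$. Then $u$ lies in $O((pM/\Delta)\log n)$ samples, and has $O((pd'(u)+1)\log n)=O(p\,d(u)\log n)$ neighbors in each. So it sends $O(R\,d(u)\log^2n)$ messages. Collector $j$ receives at most $O(\log n)\cdot\sum_{u\in S_j}(pd'(u)+1)$ messages. The terms of this sum are at most $3p^2M$, and its expectation is at most $4p^2M$. So each collector receives $O(R\Delta\log^2n)$ messages, and a host $w$ receives $O(R\,d(w)\log^2n)$.

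Suppose that at least $t/2$ copies of the packing contain only high vertices. Then the degrees of the high vertices add up to at least $2t$, so $J\ge t/\Delta$. Let $X$ count the pairs of such a copy and a sample that contains it. We have
\[
\E X\ge\frac t\Delta\cdot\frac t2\cdot\frac{\kappa^2\Delta}{M^2}\ge\frac{\log^2n}2 .
\]
Two distinct pairs are independent unless they have the same collector and their copies share a vertex. A vertex lies in at most $2M/\Delta$ of the copies, so
\[
\Var[X]\le\E X\cdot\Bigl(1+\frac{2sM}\Delta\,p^{s-1}\Bigr)\le\E X\cdot\Bigl(1+\frac{2^{s+1}s\,\kappa^2}{pM}\Bigr)=O(\E X),
\]
where the last step uses $pM\ge M^{2/3}\ge\kappa^2$. By Chebyshev's inequality, a.a.s.\ $X>0$, and then some host rejects.

One of the two suppositions must hold, which proves the theorem.
\end{proof}

\end{document}
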